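\documentclass[leqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks,hypertexnames=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\PU}{\mathbf{P}\mathrm{U}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sEnd}{\mathscr{E}\mathrm{nd}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
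\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\im}{im}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the gluing theorem for\\
  $G_2$--instantons over twisted connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  S\'a Earp and Walpuski showed that a compatible and transverse pair of holomorphic vector bundles over matching building blocks gives rise to $G_2$--instantons over the twisted connected sum.
  We give a simpler proof of their theorem.
  It starts from the same existence results for the metrics and for the connections on the two halves, but it uses no weighted function spaces, no Fredholm theory on non-compact manifolds and no weighted Dolbeault resolutions.
  The main observation is that a bounded infinitesimal deformation over either half is a $\delbar$--closed current on the building block.
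\end{abstract}

\section{Introduction}
\label{sec:intro}

A \textbf{$G_2$--manifold} is a $7$--manifold $Y$ equipped with a torsion-free $G_2$--structure $\phi\in\Omega^3(Y)$.
The form $\phi$ determines a metric with holonomy in $G_2$, and both $\phi$ and $\psi:=*\phi$ are parallel.
Many compact examples come from the \textbf{twisted connected sum construction} of Kovalev \cite{Kov03}, which was developed further in \cite{KL11,CHNP15}.
Its input is a pair of \textbf{building blocks} $(Z_\pm,\Sigma_\pm)$.
Each is a smooth projective $3$--fold $Z_\pm$ fibred over $\PP^1$, with a smooth anticanonical $K3$ fibre $\Sigma_\pm$.
(The usual definition adds topological conditions, which play no role here.)

\begin{definition}
  \label{def:match}
  Suppose that $\Sigma_\pm$ carry hyperk\"ahler structures $(\omega_{I,\pm},\omega_{J,\pm},\omega_{K,\pm})$ for which $\omega_{J,\pm}+i\omega_{K,\pm}$ has type $(2,0)$ and $[\omega_{I,\pm}]$ extends to a K\"ahler class on $Z_\pm$.
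  The building blocks \textbf{match} via a diffeomorphism $\fr\colon\Sigma_+\to\Sigma_-$ if
  \[
    \fr^*(\omega_{I,-},\,\omega_{J,-},\,\omega_{K,-})=(\omega_{J,+},\,\omega_{I,+},\,-\omega_{K,+}).
  \]
\end{definition}

In this situation $V_\pm:=Z_\pm\setminus\Sigma_\pm$ are asymptotically cylindrical (ACyl) Calabi--Yau $3$--folds.
Joining $S^1\times V_+$ to $S^1\times V_-$ by a neck of length about $2T$ produces a compact manifold $Y$ with torsion-free $G_2$--structures $(\phi_T)_{T\geq T_0}$.

A connection $A$ on a bundle $E$ over a $G_2$--manifold is a \textbf{$G_2$--instanton} if $F_A\wedge\psi=0$; see Donaldson and Thomas \cite{DT98}.
Its deformations are governed by the operator
\begin{equation}
  \label{eq:L}
  L_A(\xi,a):=\bigl(\rd_A^*a,\ \rd_A\xi+*(\psi\wedge\rd_Aa)\bigr)
\end{equation}
on $(\Omega^0\oplus\Omega^1)(Y,\fg_E)$, where $\fg_E$ is the adjoint bundle.
One calls $A$ \textbf{irreducible and unobstructed} if $L_A$ is surjective.

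Let $\sE$ be a holomorphic vector bundle of rank $n\geq2$ over a building block $(Z,\Sigma)$, and suppose that $\sE|_\Sigma$ is $\mu$--stable with respect to $[\omega_I]$.
By Donaldson's theorem \cite{Don85}, $\sE|_\Sigma$ determines an ASD instanton $A_\infty$ on a $\PU(n)$--bundle $E_\infty\to\Sigma$.
Set
\[
  H^1_{A_\infty}:=\{a\in\Omega^1(\Sigma,\fg_{E_\infty}) : \rd_{A_\infty}^*a=0,\ \rd_{A_\infty}^+a=0\}.
\]
The map $a\mapsto a^{0,1}$ takes this space isomorphically onto the harmonic $(0,1)$--forms with values in $\sEnd_0(\sE|_\Sigma)$; see \cite[Section 6.4]{DK90}.
Restriction to $\Sigma$ therefore defines a map
\[
  \lambda\colon H^1(Z,\sEnd_0(\sE))\to H^1(\Sigma,\sEnd_0(\sE|_\Sigma))\cong H^1_{A_\infty}.
\]
The purpose of this article is to give a simpler proof of the following result.

\begin{theorem}[{S\'a Earp and Walpuski \cite[Theorem 1.2]{SW15}}]
  \label{thm:main}
  Let $(Y,\phi_T)_{T\geq T_0}$ be the twisted connected sum of building blocks $(Z_\pm,\Sigma_\pm)$ matching via $\fr$.
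  Let $\sE_\pm\to Z_\pm$ be holomorphic vector bundles of rank $n\geq 2$, and assume:
  \begin{itemize}
  \item The restrictions $\sE_\pm|_{\Sigma_\pm}$ are stable, with ASD instantons $A_{\infty,\pm}$ on $E_{\infty,\pm}$.
  \item $\fr$ lifts to an isomorphism $\bar\fr\colon E_{\infty,+}\to E_{\infty,-}$ with $\bar\fr^*A_{\infty,-}=A_{\infty,+}$.
  \item Both bundles satisfy
    \begin{equation}
      \label{eq:inelastic}
      H^1(Z_\pm,\sEnd_0(\sE_\pm)(-\Sigma_\pm))=0.
    \end{equation}
  \item Inside $H^1_{A_{\infty,+}}$ one has
    \begin{equation}
      \label{eq:transverse}
      \im(\lambda_+)\cap\im(\bar\fr^*\circ\lambda_-)=\{0\}.
    \end{equation}
  \end{itemize}
  Then there are a non-trivial $\PU(n)$--bundle $E\to Y$ and $T_1\geq T_0$ such that, for every $T\geq T_1$, $E$ carries an irreducible and unobstructed $G_2$--instanton $A_T$ over $(Y,\phi_T)$.
\end{theorem}

Bundles satisfying these hypotheses were found by Walpuski \cite{Wal16}, with $H^1_{A_{\infty,\pm}}=0$, and by Menet, Nordstr\"om and S\'a Earp \cite{MNS}, with $H^1_{A_{\infty,\pm}}\neq0$.

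As in \cite{SW15}, we start from three existence results: for the ACyl Calabi--Yau metrics, for the structures $\phi_T$, and for Hermitian Yang--Mills (HYM) connections over $V_\pm$ (Theorems~\ref{thm:hhn}, \ref{thm:kovalev} and~\ref{thm:hym}).
We also keep the overall plan of \cite{SW15}, which is to graft the connections, bound the inverse of the linearisation by contradiction, and perturb.
The work lies in deriving that bound from \eqref{eq:inelastic} and \eqref{eq:transverse}.
In \cite{SW15} this rests on the theory of Maz'ya--Plamenevski\u{\i} \cite{MP78} and Lockhart--McOwen \cite{LM85}.
That theory supplies asymptotic values of solutions, right inverses on weighted spaces, and a $\delbar$--Poincar\'e lemma for sheaves of forms of prescribed exponential growth.
We use the following three arguments instead.
\begin{itemize}
\item A bounded infinitesimal deformation over $V$ is a closed current on $Z$.
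  The ordinary Dolbeault theorem writes it as $\gamma+\delbar s$, with $\gamma$ smooth on $Z$.
  Since $\sE|_\Sigma$ is simple, $s$ is automatically bounded in $W^{1,2}$ on the fibres near $\Sigma$.
  This is enough for the comparison with sheaf cohomology (Proposition~\ref{prop:class}).
\item Only one finite-dimensional component of a solution has to be followed along the neck, and it is almost constant there.
  We never need to show that the solution itself converges at infinity, or that a sequence of solutions converges uniformly on the neck.
\item The vanishing statements needed on non-compact manifolds all come from one integration by parts (Lemma~\ref{lem:liouville}).
\end{itemize}
Beyond the three existence results, we use only standard elliptic theory, either locally or on compact manifolds.
No result of \cite{SW15} is assumed.

\begin{remark}
  The near constancy of the zero mode is a familiar feature of neck stretching.
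  It goes back at least to Cappell, Lee and Miller \cite{CLM96}, and it is the first half of the ``Key Estimate'' of Nicolaescu \cite{Nic02}.
  Our bound on the inverse is $O(T)$, where that of \cite{SW15} is exponential with a small rate.
  It is the H\"older analogue of an $L^2$ bound that \cite{Nic02} credits to W.~Chen.
  Langlais \cite{Lan23} proves polynomial bounds for a much larger class of operators.
  The results of \cite{Nic02,Lan23} rely on Lockhart--McOwen theory and do not address the comparison with sheaf cohomology; we do not use them.
  Lemma~\ref{lem:liouville} is the classical cut-off argument, cf.~\cite{Yau76}.
  The idea of using a Liouville theorem to remove flat directions is taken from Walpuski \cite[Lemma A.1]{Wal13}.
\end{remark}

\paragraph{Outline}
Section~\ref{sec:tcs} sets up the geometry.
Section~\ref{sec:gluing} proves a gluing theorem under a hypothesis on bounded solutions over the two halves.
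Section~\ref{sec:holomorphic} derives that hypothesis from the assumptions of Theorem~\ref{thm:main}.

\paragraph{Conventions}
The letter $c$ denotes positive constants independent of $T$, and $\delta\in(0,1)$ is a rate which we decrease when necessary.
Unless a norm is specified, $O(e^{-\delta t})$ refers to a tensor together with each of its derivatives.
We fix a smooth function $\chi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
Circles have length $2\pi$; other lengths only change constants.

\section{Twisted connected sums}
\label{sec:tcs}

\subsection{Matching pairs of ACyl \texorpdfstring{$G_2$}{G2}--manifolds}
\label{sec:matching}

By a \textbf{cylinder} we mean $\R\times X$, with $X$ a closed $6$--manifold, together with a translation-invariant torsion-free $G_2$--structure $\phi_\infty$ inducing a product metric $\rd t^2+g_X$.
A $G_2$--manifold is \textbf{ACyl} if the complement of a compact set is identified with the half $(0,\infty)\times X$ of a cylinder, and there $\phi=\phi_\infty+\rd\rho$ with $\rho=O(e^{-\delta t})$.
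We extend $t$ from $\{t\geq 1\}$ to a smooth function with values in $[0,1]$ on the rest of the manifold.

Two ACyl $G_2$--manifolds $(Y_\pm,\phi_\pm)$ \textbf{match} via a diffeomorphism $f\colon X_+\to X_-$ if $(t,x)\mapsto(-t,f(x))$ pulls $\phi_{\infty,-}$ back to $\phi_{\infty,+}$.
We then identify the two cylinders by means of $f$ and $t_-=2T+1-t_+$, and denote the result by $(\R\times X,\phi_\infty)$.
Gluing the domains $\{t_\pm\leq T+1\}\subset Y_\pm$ along $\{T\leq t_\pm\leq T+1\}$ gives a closed manifold $Y_T$.
It contains the \textbf{neck} $[1,2T]\times X$, on which we set
\[
  t:=t_+\qquad\text{and}\qquad \ell:=\min\{t,\,2T+1-t\}.
\]
For large $T$ the forms $\phi_\pm-\rd\bigl(\chi(t_\pm-T+1)\rho_\pm\bigr)$ fit together to a $G_2$--structure $\tilde\phi_T$ on $Y_T$.
Stretching the neck identifies all $Y_T$ with one manifold $Y$.

\begin{theorem}[{Kovalev \cite[Theorem 5.34]{Kov03}}]
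  \label{thm:kovalev}
  For $T\geq T_0$ one can perturb $\tilde\phi_T$ to a torsion-free $G_2$--structure $\phi_T$ such that, with a fixed $\alpha\in(0,1)$,
  \begin{equation}
    \label{eq:kovalev}
    \|\phi_T-\tilde\phi_T\|_{C^{0,\alpha}}\leq ce^{-\delta T}.
  \end{equation}
\end{theorem}

Higher derivatives are estimated in \cite{Lan23}, but we shall need only \eqref{eq:kovalev}.

\subsection{ACyl Calabi--Yau \texorpdfstring{$3$}{3}--folds and building blocks}
\label{sec:blocks}

Let $(Z,\Sigma)$ be a building block.
Pull back a holomorphic coordinate $z$ on $\PP^1$ centred at the image of $\Sigma$.
Trivialising the fibration smoothly over a small disc $\Delta$ identifies a neighbourhood $U$ of $\Sigma$ with $\Delta\times\Sigma$.
The slices $\Sigma_z:=\{z\}\times\Sigma$ are complex submanifolds, and $\Sigma_0=\Sigma$.
Writing $z=e^{-(t+i\theta)}$ gives cylindrical coordinates on the end of $V:=Z\setminus\Sigma$.

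\begin{theorem}[{Haskins, Hein and Nordstr\"om \cite[Theorem D and Section 4.2]{HHN15}}]
  \label{thm:hhn}
  For every hyperk\"ahler structure on $\Sigma$ as in Definition~\ref{def:match}, the complex manifold $V$ has a Calabi--Yau structure $(\omega,\Omega)$ which on the end differs from
  \[
    \bigl(\rd t\wedge\rd\theta+\omega_I,\ (\rd\theta-i\,\rd t)\wedge(\omega_J+i\omega_K)\bigr)
  \]
  by exterior derivatives of forms that are $O(e^{-\delta t})$.
\end{theorem}

Let $\beta$ be the coordinate on a further circle.
Then $S^1\times V$ is an ACyl $G_2$--manifold with cross-section $X=T^2\times\Sigma$ and $\phi=\rd\beta\wedge\omega+\Re\Omega$.
Its $4$--form and that of the limiting cylinder are
\begin{align}
  \label{eq:psi}
  \psi&=\tfrac12\omega^2-\rd\beta\wedge\Im\Omega,\\
  \label{eq:psi-infty}
  \psi_\infty&=\tfrac12\omega_I^2+\rd t\wedge\rd\theta\wedge\omega_I+\rd\beta\wedge\rd t\wedge\omega_J+\rd\theta\wedge\rd\beta\wedge\omega_K.
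\end{align}
If two building blocks match via $\fr$, then $Y_\pm:=S^1\times V_\pm$ match via $f(\theta,\beta,x):=(\beta,\theta,\fr(x))$.
The resulting family $(Y,\phi_T)$ is their twisted connected sum.

\section{Gluing \texorpdfstring{$G_2$}{G2}--instantons along a long neck}
\label{sec:gluing}

In this section the structure group is any compact Lie group, with an invariant inner product on its Lie algebra.

\subsection{A Liouville lemma}

\begin{lemma}
  \label{lem:liouville}
  Let $M$ be a Riemannian manifold with a smooth proper function $r\colon M\to[0,\infty)$ of bounded gradient.
  Let $P$ be a first order linear differential operator over $M$ with bounded principal symbol.
  If $u$ is smooth, $P^*Pu=0$ and $\int_{\{r\leq R\}}|u|^2=O(R)$ as $R\to\infty$, then $Pu=0$.
\end{lemma}

\begin{proof}
  The function $\eta:=1-\chi(r/R-1)$ equals $1$ on $\{r\leq R\}$, is supported in $\{r\leq2R\}$, and satisfies $|\rd\eta|\leq c/R$.
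  We have
  \[
    0=\langle Pu,P(\eta^2u)\rangle_{L^2}=\|\eta Pu\|_{L^2}^2+2\langle\eta Pu,[P,\eta]u\rangle_{L^2}.
  \]
  Hence $\|\eta Pu\|_{L^2}\leq2\|[P,\eta]u\|_{L^2}\leq cR^{-1/2}$.
  Let $R\to\infty$.
\end{proof}

Cylinders and ACyl manifolds have linear volume growth.
On them the growth condition therefore holds for every bounded $u$, with $r=\sqrt{1+t^2}$.

\subsection{Bounded infinitesimal deformations}

For any $G_2$--structure and any connection, the operator \eqref{eq:L} is elliptic with symbol
\[
  \sigma(v)(\xi,a)=\bigl(-a(v),\ \xi v^\flat+*(\psi\wedge v^\flat\wedge a)\bigr).
\]
The last term is, up to sign, the cross product of $v$ and $a$.
Thus $\sigma(v)$ is skew-adjoint and $\sigma(v)^2=-|v|^2$.
If the $G_2$--structure is torsion-free, then $\sigma$ is parallel and $L_A=\sum_j\sigma(e_j)\nabla_{e_j}$ is a formally self-adjoint Dirac operator.

Suppose in addition that $v$ is a parallel unit vector field with $F_A(v,\cdot)=0$.
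Write
\begin{equation}
  \label{eq:split}
  L_A=\sigma(v)\nabla_v+D,
\end{equation}
so that $D$ is the part of the sum coming from an orthonormal frame of $v^\perp$.
Both summands are formally self-adjoint.
The operator $D$ anticommutes with $\sigma(v)$ by the Clifford relations.
It commutes with $\nabla_v$, because contraction with $v$ annihilates both $F_A$ and the Riemann tensor.
Consequently,
\begin{equation}
  \label{eq:square}
  L_A^2=\nabla_v^*\nabla_v+D^*D.
\end{equation}

\begin{prop}
  \label{prop:parallel}
  Let $A$ be a $G_2$--instanton over a cylinder or an ACyl $G_2$--manifold, and let $v$ be a parallel unit vector field with $F_A(v,\cdot)=0$.
  If $u=(\xi,a)\in\ker L_A$ is bounded, then $\nabla_vu=0$, $Du=0$, and the sections $\xi$ and $a(v)$ of $\fg_E$ are parallel.
\end{prop}

\begin{proof}
  By \eqref{eq:square}, Lemma~\ref{lem:liouville} applies with $P=(\nabla_v,D)$ and gives $\nabla_vu=0$ and $Du=0$.
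  Since $\rd_A(\psi\wedge\rd_Aa)=\psi\wedge[F_A\wedge a]=0$, applying $\rd_A^*$ to the second component of $L_Au=0$ gives $\rd_A^*\rd_A\xi=0$.
  The lemma with $P=\rd_A$ shows that $\xi$ is parallel.
  Finally, $L_A\sigma(v)u=-\nabla_vu-\sigma(v)Du=0$.
  So the same argument applies to the first component of $\sigma(v)u$, which is $-a(v)$.
\end{proof}

Now let $A_\infty$ be a $G_2$--instanton over a cylinder $\R\times X$ which is pulled back from $X$.
With $v=\del_t$ and $\sigma:=\sigma(\del_t)$, \eqref{eq:split} reads $L_{A_\infty}=\sigma\del_t+D$, where $D$ is a self-adjoint elliptic operator over $X$.
Set
\[
  \cH:=\ker D,
\]
and let $\Pi$ be the $L^2(X)$--orthogonal projection onto this finite-dimensional space.
We write $u(t)$ for the values of a section $u$ along $\{t\}\times X$, and regard elements of $\cH$ also as $t$--independent sections over the cylinder.

\begin{prop}
  \label{prop:cylinder}
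  The bounded elements of $\ker L_{A_\infty}$ are exactly the elements of $\cH$.
  Moreover, every $C^1$ section $u$ over part of the cylinder satisfies
  \begin{equation}
    \label{eq:drift}
    \Bigl\|\frac{\rd}{\rd t}\Pi u(t)\Bigr\|_{L^2(X)}\leq\|(L_{A_\infty}u)(t)\|_{L^2(X)}.
  \end{equation}
\end{prop}

\begin{proof}
  The first assertion follows from Proposition~\ref{prop:parallel}.
  If $h\in\cH$, then $D\sigma h=-\sigma Dh=0$, and so
  \[
    \langle L_{A_\infty}u,\sigma h\rangle_{L^2(X)}=\langle\sigma\del_tu,\sigma h\rangle_{L^2(X)}=\frac{\rd}{\rd t}\langle u,h\rangle_{L^2(X)}.
  \]
  This gives \eqref{eq:drift}.
\end{proof}

A connection $A$ over an ACyl $G_2$--manifold is \textbf{asymptotic} to $A_\infty$ if the two bundles are identified over the end in such a way that $A-A_\infty=O(e^{-\delta t})$.
In that case $\Pi u(t)$ is defined for every section $u$ and all $t\geq1$.

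\subsection{The gluing theorem}

\begin{theorem}
  \label{thm:gluing}
  Let $(Y_\pm,\phi_\pm)$ be ACyl $G_2$--manifolds matching via $f$, and let $A_\pm$ be $G_2$--instantons on $E_\pm\to Y_\pm$ asymptotic to $A_{\infty,\pm}$.
  Assume:
  \begin{itemize}
  \item $f$ lifts to a bundle isomorphism identifying $A_{\infty,+}$ with $A_{\infty,-}$.
    We use it to identify the data on the two cylinders, and write $A_\infty$, $\cH$ and $\Pi$ for both.
  \item If $u_\pm\in\ker L_{A_\pm}$ are bounded, and $\Pi u_+(t_+)$ and $\Pi u_-(t_-)$ converge to the same element of $\cH$ as $t_\pm\to\infty$, then $u_+=0$ and $u_-=0$.
  \end{itemize}
  Then for all sufficiently large $T$ the bundle $E$ obtained by gluing $E_+$ to $E_-$ carries an irreducible and unobstructed $G_2$--instanton $A_T$ over $(Y_T,\phi_T)$.
\end{theorem}

\begin{proof}
  There are four steps.
  Throughout, $T$ is large, and $*_T$ and $\psi_T$ are those of $\phi_T$.

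  \setcounter{step}{0}
  \begin{step}
    Construction of an approximate solution.
  \end{step}

  The connections $A_\pm-\chi(t_\pm-T+1)(A_\pm-A_{\infty})$ fit together to a connection $\tilde A_T$ on $E$.
  The pair $(\tilde\phi_T,\tilde A_T)$ has two properties:
  \begin{itemize}
  \item[(a)] On $\{t_\pm\leq T-1\}$ it equals $(\phi_\pm,A_\pm)$.
  \item[(b)] On the neck it differs from $(\phi_\infty,A_\infty)$ by $O(e^{-\delta\ell})$, uniformly in $T$.
  \end{itemize}
  Every point either lies in a region covered by (a) or has $\ell\geq T-1$.
  Together with \eqref{eq:kovalev} this gives
  \begin{equation}
    \label{eq:error}
    \|F_{\tilde A_T}\wedge\psi_T\|_{C^{0,\alpha}}\leq ce^{-\delta T}.
  \end{equation}
  Let $L_T$ be the operator \eqref{eq:L} formed with $\tilde\phi_T$ and $\tilde A_T$; we use the same pair to define H\"older norms.
  By (a) and (b) the geometry is bounded uniformly in $T$, so interior Schauder estimates give
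  \begin{equation}
    \label{eq:schauder}
    \|u\|_{C^{1,\alpha}}\leq c\bigl(\|L_Tu\|_{C^{0,\alpha}}+\|u\|_{L^\infty}\bigr).
  \end{equation}

  \begin{step}
    The operator $L_T\colon C^{1,\alpha}\to C^{0,\alpha}$ is invertible, and $\|L_T^{-1}\|\leq cT$.
  \end{step}

  Since $L_T$ has the same symbol as its formal adjoint, its index is zero.
  By \eqref{eq:schauder} it is therefore enough to show that $\|u\|_{L^\infty}\leq cT\|L_Tu\|_{C^{0,\alpha}}$ for all large $T$.
  If this fails, there are $T_i\to\infty$ and sections $u_i$ with
  \[
    \|u_i\|_{L^\infty}=1\qquad\text{and}\qquad\varepsilon_i:=T_i\|L_{T_i}u_i\|_{C^{0,\alpha}}\to0.
  \]
  By \eqref{eq:schauder} the $u_i$ are bounded in $C^{1,\alpha}$.
  After passing to a subsequence, they converge in $C^1_{\mathrm{loc}}$ over $Y_\pm$ to bounded sections $u_\pm\in\ker L_{A_\pm}$, and $h_i:=\Pi u_i(T_i+\frac12)$ converges to some $h\in\cH$.

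  On the neck, (b) gives $|L_{A_\infty}u_i|\leq c(\varepsilon_i/T_i+e^{-\delta\ell})$.
  Integrating \eqref{eq:drift} from the midpoint $T_i+\frac12$ yields
  \begin{equation}
    \label{eq:constant}
    \|\Pi u_i(t)-h_i\|_{L^2(X)}\leq c\bigl(\varepsilon_i+e^{-\delta\ell(t)}\bigr)\qquad\text{for all }t\in[1,2T_i].
  \end{equation}
  Fixing $t_\pm$ and letting $i\to\infty$, we obtain $\|\Pi u_\pm(t_\pm)-h\|_{L^2(X)}\leq ce^{-\delta t_\pm}$.
  The second hypothesis now gives $u_\pm=0$, and hence also $h=0$.

  Choose points $x_i$ with $|u_i(x_i)|=1$.
  Because $u_\pm=0$, these points eventually lie in the neck, and $\ell(x_i)\to\infty$.
  Translate the neck so that $x_i\in\{0\}\times X$.
  By (b), a subsequence of the translated $u_i$ converges in $C^1_{\mathrm{loc}}$ over $\R\times X$ to a bounded, non-zero $u_\infty\in\ker L_{A_\infty}$.
  By Proposition~\ref{prop:cylinder} and \eqref{eq:constant},
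  \[
    u_\infty=\Pi u_\infty(0)=\lim_{i\to\infty}\Pi u_i(t(x_i))=h=0.
  \]
  This is a contradiction.

  \begin{step}
    There is a $G_2$--instanton $A_T$ over $(Y_T,\phi_T)$ with $\|A_T-\tilde A_T\|_{C^{1,\alpha}}\leq cTe^{-\delta T}$.
  \end{step}

  Write $\tilde\rd^*$ for adjoints taken with the metric of $\tilde\phi_T$.
  We solve
  \begin{equation}
    \label{eq:nonlinear}
    \tilde\rd_{\tilde A_T}^*a=0,\qquad \rd_{\tilde A_T+a}\xi+*_T(\psi_T\wedge F_{\tilde A_T+a})=0
  \end{equation}
  for $u=(\xi,a)$.
  Fixing the gauge with $\tilde\phi_T$ ensures that no derivative of $\phi_T$ appears.
  The system has the form $L_Tu+N(u)=0$, where $N$ is a sum of three terms:
  the constant term $*_T(\psi_T\wedge F_{\tilde A_T})$;
  a term linear in $\rd_{\tilde A_T}a$, whose coefficients have $C^{0,\alpha}$ norm at most $ce^{-\delta T}$ by \eqref{eq:kovalev};
  and the quadratic term $[a,\xi]+\frac12*_T(\psi_T\wedge[a\wedge a])$.
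  Thus $\|N(0)\|_{C^{0,\alpha}}\leq ce^{-\delta T}$ by \eqref{eq:error}, and
  \[
    \|N(u)-N(u')\|_{C^{0,\alpha}}\leq c\bigl(e^{-\delta T}+\|u\|_{C^{1,\alpha}}+\|u'\|_{C^{1,\alpha}}\bigr)\|u-u'\|_{C^{1,\alpha}}.
  \]
  By Step~2, $-L_T^{-1}N$ maps the closed ball of radius $T^{-2}$ in $C^{1,\alpha}$ to itself with Lipschitz constant at most $\frac12$.
  Its fixed point has norm at most $cTe^{-\delta T}$ and is smooth by elliptic regularity.

  Set $A_T:=\tilde A_T+a$.
  The Bianchi identity gives $\rd_{A_T}(\psi_T\wedge F_{A_T})=0$.
  So the two summands in the second equation of \eqref{eq:nonlinear} are $L^2$--orthogonal for the metric of $\phi_T$, and both vanish.

  \begin{step}
    $A_T$ is irreducible and unobstructed.
  \end{step}

  The operator
  \[
    L'(\xi,a):=\bigl(\tilde\rd_{A_T}^*a,\ \rd_{A_T}\xi+*_T(\psi_T\wedge\rd_{A_T}a)\bigr)
  \]
  differs from $L_T$ by at most $cTe^{-\delta T}$ in operator norm, so it is injective by Step~2.
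  Suppose that $(\xi,a)\in\ker L_{A_T}$, with $L_{A_T}$ formed using $\phi_T$.
  By Hodge theory there is a $\zeta\in\Omega^0(Y_T,\fg_E)$ with $\tilde\rd_{A_T}^*(a-\rd_{A_T}\zeta)=0$.
  Since $\psi_T\wedge[F_{A_T},\zeta]=0$, we have $L'(\xi,a-\rd_{A_T}\zeta)=0$.
  Hence $\xi=0$ and $a=\rd_{A_T}\zeta$, and then $\rd_{A_T}^*a=0$ forces $a=0$.
  Thus $L_{A_T}$ is injective.
  Being elliptic and formally self-adjoint, it is also surjective.
\end{proof}

\begin{remark}
  The gluing theorem in \cite[Section 3]{SW15} assumes that the maps sending a bounded solution over $Y_\pm$ to its limit at infinity are injective, and that their images meet only in $0$.
  This implies the second hypothesis of Theorem~\ref{thm:gluing}, so we recover that theorem as well.
\end{remark}

\section{From bounded deformations to the cohomology of building blocks}
\label{sec:holomorphic}

Let $(Z,\Sigma)$, $U$ and $V$ be as in Section~\ref{sec:blocks}.
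Let $\sE\to Z$ be a holomorphic vector bundle with $\sE|_\Sigma$ stable, and set $\sF:=\sEnd_0(\sE)$.
Identify $\sE|_U$ smoothly with the pullback of $\sE|_\Sigma$, extending the identity over $\Sigma$.
In cylindrical coordinates the $\delbar$--operators of these two bundles differ by $O(e^{-t})$.

\begin{theorem}[{S\'a Earp \cite{SE15}; Jacob and Walpuski \cite[Theorem 1.1]{JW18}}]
  \label{thm:hym}
  There are Hermitian metrics $H$ on $\sE|_V$ and $H_\infty$ on $\sE|_\Sigma$, with $H-H_\infty=O(e^{-\delta t})$, whose Chern connections induce a HYM connection $A$ and the ASD instanton $A_\infty$, respectively, on the associated $\PU(n)$--bundles.
\end{theorem}

Here HYM means that $F_A^{0,2}=0$ and $\Lambda F_A=0$.
We use the same letters $A$ and $A_\infty$ for the pullbacks to $S^1\times V$ and $\R\times T^2\times\Sigma$; by \eqref{eq:psi} and \eqref{eq:psi-infty} these are $G_2$--instantons.
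Composing our identification of bundles with $(H_\infty^{-1}H)^{1/2}=1+O(e^{-\delta t})$ makes it unitary, and exhibits $A$ as asymptotic to $A_\infty$.
The complexified adjoint bundle of $A$ is $\sF|_V$, with $\delbar=\rd_A^{0,1}$.

The next result is the link between Theorem~\ref{thm:gluing} and Theorem~\ref{thm:main}.

\begin{prop}
  \label{prop:class}
  Pulling back forms from $\Sigma$ identifies $H^1_{A_\infty}$ with $\cH$.
  For every bounded $u\in\ker L_A$ over $S^1\times V$ there is a class $\kappa(u)\in H^1(Z,\sF)$ such that
  \[
    \lim_{t\to\infty}\Pi u(t)=\lambda(\kappa(u)),
  \]
  and $\kappa(u)=0$ only if $u=0$.
\end{prop}

\subsection{Removing the flat directions}

Let $\delbar_z$ be the $\delbar$--operator of $\sF|_{\Sigma_z}$.
Using the smooth trivialisations, we view it as a map
\[
  \delbar_z\colon W^{1,2}(\Sigma,\sF)\to L^2(\Sigma,T^*\Sigma\otimes_\R\sF).
\]
Its coefficients depend smoothly on $z$, so $\|\delbar_z-\delbar_0\|\leq c|z|$.
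Stable bundles are simple; hence $H^0(\Sigma,\sF|_\Sigma)=0$, that is, $\delbar_0$ is injective.
Since $\delbar_0$ also has injective symbol, $\|s\|_{W^{1,2}}\leq c\|\delbar_0s\|_{L^2}$.
This estimate survives small perturbations of the operator.
Therefore, for all sufficiently small $|z|$,
\begin{equation}
  \label{eq:fibre}
  \|s\|_{W^{1,2}(\Sigma)}\leq c\|\delbar_zs\|_{L^2(\Sigma)}.
\end{equation}

\begin{prop}
  \label{prop:reduce}
  The space $\cH$ consists of the pairs $(0,a)$ with $a$ pulled back from $H^1_{A_\infty}$.
  Every bounded $u\in\ker L_A$ over $S^1\times V$ has the form $(0,a)$, where $a$ is pulled back from $V$ and $b:=a^{0,1}$ satisfies
  \[
    \delbar b=0\qquad\text{and}\qquad\delbar^*b=0.
  \]
\end{prop}

\begin{proof}
  A parallel section of the adjoint bundle is holomorphic along the fibres, so it vanishes by \eqref{eq:fibre}.
  This holds both for $A$ and for $A_\infty$.

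  On the cylinder, apply Proposition~\ref{prop:parallel} with $v=\del_t,\del_\theta,\del_\beta$.
  It shows that every element of $\cH$ is $(0,a)$ with $a$ pulled back from $\Sigma$.
  By \eqref{eq:psi-infty}, such a pair lies in $\ker L_{A_\infty}$ exactly when $\rd_{A_\infty}^*a=0$ and $\rd_{A_\infty}^+a=0$.

  On $S^1\times V$, apply the same proposition with $v=\del_\beta$.
  It shows that $u=(0,a)$ with $a$ pulled back from $V$.
  By \eqref{eq:psi}, $L_Au=0$ becomes
  \[
    \rd_A^*a=0,\qquad\Lambda\rd_Aa=0,\qquad\Im\Omega\wedge\rd_Aa=0.
  \]
  The $(3,2)$--part of the last equation says that $\delbar b=0$.
  By the K\"ahler identities, $\rd_A^*a-i\Lambda\rd_Aa=2\delbar^*b$, so the first two equations give $\delbar^*b=0$.
\end{proof}

\subsection{Extending across the divisor}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
  The first assertion is part of Proposition~\ref{prop:reduce}.
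  Let $u=(0,a)$ and $b=a^{0,1}$ be as in that proposition.

  \setcounter{step}{0}
  \begin{step}
    The form $b$ is a $\delbar$--closed current on $Z$.
  \end{step}

  In the ACyl metric, smooth forms on $Z$ are bounded and $|\rd z|\leq ce^{-t}$.
  A test form $\tau\in\Omega^{3,q}(Z,\sF^*)$ is divisible by $\rd z$ over $U$, because $\rd z\wedge\tau=0$ for reasons of type.
  Its pointwise norm in the ACyl metric therefore satisfies
  \[
    |\tau|\leq ce^{-t}\|\tau\|_{C^0(Z)}.
  \]
  As $b$ is bounded, $\tau\mapsto\int_Vb\wedge\tau$, for $q=2$, defines an $\sF$--valued current of type $(0,1)$ on $Z$.
  Now take $q=1$ and set $\eta_R:=1-\chi(t-R)$.
  Since $\delbar b=0$ on $V$, Stokes' theorem gives
  \[
    \Bigl|\int_V\eta_R\,b\wedge\delbar\tau\Bigr|=\Bigl|\int_V\rd\eta_R\wedge b\wedge\tau\Bigr|\leq ce^{-R}\|\tau\|_{C^0(Z)}.
  \]
  Letting $R\to\infty$ shows that the current is closed.

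  \begin{step}
    We have $b=\gamma+\delbar s$, where $\gamma\in\Omega^{0,1}(Z,\sF)$ is smooth and $\delbar$--closed, $s$ is smooth on $V$, and $s_z:=s|_{\Sigma_z}$ is bounded in $W^{1,2}(\Sigma)$ as $z\to0$.
  \end{step}

  The $\delbar$--Poincar\'e lemma holds for currents, so currents and smooth forms compute the same Dolbeault cohomology; see \cite[Chapter 3, Section 1]{GH78}.
  This gives $\gamma$ and a distributional section $s$ of $\sF$ with $b=\gamma+\delbar s$.
  On $V$ the form $\delbar s$ is smooth, and hence so is $s$, by elliptic regularity.
  Restricting to a fibre gives
  \begin{equation}
    \label{eq:restrict}
    \delbar_zs_z=(b-\gamma)|_{\Sigma_z}\qquad\text{for }z\neq0.
  \end{equation}
  The right-hand side is bounded uniformly in $z$, so \eqref{eq:fibre} bounds $s_z$.

  We define $\kappa(u):=[\gamma]$, the Dolbeault class of the current $b$.

  \begin{step}
    $\Pi u(t)\to\lambda([\gamma])$ as $t\to\infty$.
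  \end{step}

  As $z\to0$, the complex structure of $\Sigma_z$ tends to that of $\Sigma$, and the difference between the smooth and the unitary identification of bundles tends to zero.
  By Step~2, $(\delbar_z-\delbar_0)s_z\to0$ in $L^2$.
  Hence \eqref{eq:restrict} gives, in $L^2(\Sigma)$,
  \[
    (a|_{\Sigma_z})^{0,1}=\gamma|_\Sigma+\delbar_0s_z+o(1),
  \]
  where the type is taken with respect to the complex structure of $\Sigma$.
  Harmonic projection annihilates $\delbar_0s_z$.
  So the harmonic part of $(a|_{\Sigma_z})^{0,1}$ tends to the harmonic representative of $[\gamma|_\Sigma]$.

  Up to a constant factor, taking the $(0,1)$--part is a real-linear isometry from $\Omega^1(\Sigma,\fg_{E_\infty})$ onto $\Omega^{0,1}(\Sigma,\sF)$, and it carries $H^1_{A_\infty}$ onto the harmonic forms.
  Thus the orthogonal projection of $a|_{\Sigma_z}$ to $H^1_{A_\infty}$ tends to $\lambda([\gamma])$.
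  Since $\Pi u(t)$ is the average of these projections over the circle $|z|=e^{-t}$, it has the same limit.

  \begin{step}
    If $[\gamma]=0$, then $u=0$.
  \end{step}

  In this case we can take $\gamma=0$ in Step~2.
  Then $\delbar^*\delbar s=\delbar^*b=0$ on $V$, and the bound on $s_z$ gives $\int_{\{t\leq R\}}|s|^2=O(R)$.
  By Lemma~\ref{lem:liouville}, $b=\delbar s=0$.
  Since $a$ is real, $a=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Theorem~\ref{thm:hym} provides $G_2$--instantons $A_\pm$ over $Y_\pm=S^1\times V_\pm$ asymptotic to $A_{\infty,\pm}$.
The isomorphism $\bar\fr$ induces a lift of $f$ identifying these limits, which is the first hypothesis of Theorem~\ref{thm:gluing}.

To check the second, let $u_\pm\in\ker L_{A_\pm}$ be bounded and suppose that $\Pi u_\pm$ have a common limit.
By Proposition~\ref{prop:class},
\[
  \lambda_+(\kappa(u_+))=\bar\fr^*\lambda_-(\kappa(u_-)),
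\]
and both sides vanish by \eqref{eq:transverse}.
With $\sF_\pm:=\sEnd_0(\sE_\pm)$, the sequence
\[
  H^1(Z_\pm,\sF_\pm(-\Sigma_\pm))\to H^1(Z_\pm,\sF_\pm)\to H^1(\Sigma_\pm,\sF_\pm|_{\Sigma_\pm})
\]
is exact, so $\lambda_\pm$ is injective by \eqref{eq:inelastic}.
Hence $\kappa(u_\pm)=0$, and therefore $u_\pm=0$.
Theorem~\ref{thm:gluing} now yields the $G_2$--instantons $A_T$.
Over the neck the bundle $E$ is pulled back from $\Sigma_+$, so it does not depend on $T$.

Finally, $E$ restricts to $E_{\infty,+}$ on a copy of $\Sigma_+$ in the neck.
If $E$ were trivial, the ASD instanton $A_{\infty,+}$ would be flat by the Chern--Weil formula.
As $\Sigma_+$ is simply connected and $n\geq2$, its adjoint bundle would then have a non-zero parallel section.
This contradicts $H^0(\Sigma_+,\sF_+|_{\Sigma_+})=0$.
\qed

\end{document}
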